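\documentclass[11pt]{article}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Ker{\mathop{\rm Ker}\nolimits}
\def\Coker{\mathop{\rm Coker}\nolimits}
\def\Add{\mathop{\rm Add}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\Tor{\mathop{\rm Tor}\nolimits}
\def\dlim{\mathop{\underrightarrow{\rm lim}}\nolimits}
\def\GP{\mathcal{GP}}
\def\PGF{\mathcal{PGF}}

\title{\Large \bf Direct Limits and Gorenstein Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=18pt \maketitle

\begin{abstract}
We determine the direct limits of Gorenstein projective modules over
an arbitrary ring and, more generally, those of the objects of the
Gorenstein category $\mathcal{G}(\Add C)$ of a finitely presented
object $C$. This yields Gorenstein versions, valid for all rings, of
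the Govorov--Lazard theorem and of Bass' theorem on direct limits of
projective modules. Every Gorenstein flat module is a direct limit of
Gorenstein projective modules, and the Gorenstein projective left
modules are closed under direct limits exactly when the ring is left
perfect. We give a sharp bound for the size of the modules needed in
the first result. We also construct a cotorsion pair over a finite
ring whose left class is closed under direct limits but not under pure
epimorphic images.
\end{abstract}

\vspace{0.5cm}

\centerline{\large \bf 1. Introduction}

\vspace{0.2cm}

Two classical theorems govern direct limits of projective modules.
Govorov [G] and Lazard [L] showed that these limits are precisely the
flat modules, and Bass [B] showed that they are all projective
precisely when the ring is perfect. In Gorenstein homological algebra,
projective and flat modules are replaced by the Gorenstein projective
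modules of Enochs and Jenda [EJ1] and the Gorenstein flat modules of
Enochs, Jenda and Torrecillas [EJT]. The former are the basic example
of the Gorenstein categories $\mathcal{G}(\mathscr{C})$ of
Sather-Wagstaff, Sharif and White [SSW]. By assembling resolutions
along short exact sequences, Huang [H] proved that Gorenstein
categories are stable under iteration and closed under direct
summands. Here we assemble such resolutions along direct systems, in
order to find out what becomes of the two classical theorems.

Over an Iwanaga--Gorenstein ring, each Gorenstein flat module is a
direct limit of finitely generated Gorenstein projective modules
([EJ2, Section 10.3]). Beligiannis and Krause [BK] and Holm and
J{\o}rgensen [HJ] showed that this fails in general, even for Artinian
rings. So infinitely generated modules have to be admitted. Under
coherence hypotheses, Positselski [P] obtained Gorenstein flat modules
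as direct limits of countably presented Gorenstein flat modules. As
for Bass' theorem, the Gorenstein projective and the Gorenstein flat
modules coincide over a left perfect right coherent ring, so in that
case the former are closed under direct limits (cf. [SS]). This
argument is not available in general, because a Gorenstein projective
module need not be Gorenstein flat ([EO, Corollary 8.6]). We are led
to the following

\vspace{0.2cm}

{\bf Question 1.1.} (1) Is every Gorenstein flat module over an
arbitrary ring a direct limit of Gorenstein projective modules?

(2) Over which rings are the Gorenstein projective modules closed
under direct limits?

\vspace{0.2cm}

We answer both parts. Section 2 fixes the notation and singles out two
properties of a class of modules, which define what we call a {\it
Gorenstein class}. The Gorenstein projective modules form such a
class. So do the Ding projective modules, and the projectively
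coresolved Gorenstein flat modules (PGF-modules) of \v{S}aroch and
\v{S}\v{t}ov\'{\i}\v{c}ek [SS], which are both Gorenstein projective
and Gorenstein flat.

Section 3 contains two constructions of direct systems. Together they
describe the direct limits of any Gorenstein class.

\vspace{0.2cm}

{\bf Theorem 1.2.} {\it Let $\mathscr{G}$ be a Gorenstein class over a
ring $R$. A module $M$ is a direct limit of modules in $\mathscr{G}$
if and only if there exists an exact sequence
$$0\to M\to F\to G\to 0$$
with $F$ flat and $G$ in $\mathscr{G}$.}

\vspace{0.2cm}

In Section 4 we deduce the next two theorems, which settle Question
1.1. We then carry Theorems 1.2 and 1.4 over to the category
$\mathcal{G}(\Add C)$, where $C$ is any finitely presented object of a
Grothendieck category.

\vspace{0.2cm}

{\bf Theorem 1.3.} {\it Let $R$ be a ring and
$\nu=\max\{|R|,\aleph_0\}$. There exists a strongly Gorenstein
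projective module $U$ such that the following statements are
equivalent for every module $M$.

(1) $M$ is Gorenstein flat.

(2) $M$ is a direct limit of PGF-modules.

(3) $M$ is a direct limit of PGF-modules of cardinality at most $\nu$.

(4) $M$ is a direct limit of copies of $U$.

In particular, every Gorenstein flat module is a direct limit of
Gorenstein projective modules.}

\vspace{0.2cm}

{\bf Theorem 1.4.} {\it The following statements are equivalent for a
ring $R$.

(1) $R$ is left perfect.

(2) Every Gorenstein class of left $R$-modules is closed under direct
limits.

(3) The Gorenstein projective left $R$-modules are closed under direct
limits.

(4) Every Gorenstein flat left $R$-module is Gorenstein projective.}

\vspace{0.2cm}

Section 5 is devoted to two examples. The first shows that the bound
$\nu$ in Theorem 1.3 cannot be lowered, so that no bound independent
of the ring exists. The second concerns a question in approximation
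theory. If a cotorsion pair is cogenerated by pure-injective modules,
then its left class is closed under direct limits. It has been asked
whether the converse holds and, more generally, whether the direct
limit closure of the left class of a cotorsion pair is always its
double $\Tor$-orthogonal class (cf. [AT, GT, PPT]). Theorem 1.4 leads
to a negative answer to both.

\vspace{0.2cm}

{\bf Theorem 1.5.} {\it (1) For every infinite cardinal $\kappa$ there
exists a semiprimary ring of cardinality $\kappa$ which has a nonflat
PGF-module, and over which every Gorenstein projective module with
fewer than $\kappa$ generators is projective.

(2) There exists a cotorsion pair over a finite ring, generated by one
strongly Gorenstein projective module, whose left class is closed
under direct limits but not under pure epimorphic images. In
particular, it is not cogenerated by pure-injective modules.}

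\vspace{0.2cm}

Two points are left open. Bass' theorem also provides projective
covers, and we obtain Gorenstein projective covers over a perfect ring
only when precovers exist (Corollary 4.3). We also do not decide
whether the class of direct limits of Gorenstein projective modules is
always closed under direct limits, although we prove this for Ding
projective modules (Corollary 3.4).

\vspace{0.5cm}

\centerline{\large \bf 2. Preliminaries}

\vspace{0.2cm}

The letter $R$ denotes an associative ring with identity. Modules are
left $R$-modules unless we say otherwise, and classes of modules are
closed under isomorphisms. Direct limits are taken over directed
partially ordered sets. For a class $\mathscr{X}$, we write
$\dlim\mathscr{X}$ for the class of direct limits of direct systems
with all terms in $\mathscr{X}$. We put
$$\mathscr{X}^{\bot}=\{M\mid\Ext^1_R(\mathscr{X},M)=0\}\quad\mbox{and}\quad
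{}^{\bot}\mathscr{X}=\{M\mid\Ext^1_R(M,\mathscr{X})=0\}.$$
The cotorsion pair {\it generated} by $\mathscr{X}$ is
$({}^{\bot}(\mathscr{X}^{\bot}),\mathscr{X}^{\bot})$, and the one {\it
cogenerated} by $\mathscr{X}$ is
$({}^{\bot}\mathscr{X},({}^{\bot}\mathscr{X})^{\bot})$.

An {\it $\mathscr{X}$-filtration} of a module $M$ is a continuous
well-ordered chain of submodules $(M_\alpha)_{\alpha\leq\sigma}$ with
$M_0=0$ and $M_\sigma=M$, such that each $M_{\alpha+1}/M_\alpha$ is
zero or lies in $\mathscr{X}$. We say that $\mathscr{X}$ is {\it
closed under filtrations} if it contains all modules having an
$\mathscr{X}$-filtration. Such a class contains $0$ and is closed
under extensions and direct sums. By Eklof's lemma ([GT, Section
3.1]), ${}^{\bot}\mathscr{X}$ is always closed under filtrations.

\vspace{0.2cm}

{\bf Definition 2.1.} (1) ([SSW]) Let $\mathscr{C}$ be an additive
full subcategory of an abelian category. A {\it complete
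$\mathscr{C}$-resolution} is an exact complex with terms in
$\mathscr{C}$ whose exactness is preserved by $\Hom(C,-)$ and
$\Hom(-,C)$ for all $C\in\mathscr{C}$. The cycle objects of these
complexes form the {\it Gorenstein category}
$\mathcal{G}(\mathscr{C})$.

(2) Let $\mathscr{B}$ be a class containing the projective modules. We
denote by $\GP_{\mathscr{B}}$ the class of cycle modules of exact
complexes $T$ of projective modules such that $\Hom_R(T,B)$ is exact
for all $B\in\mathscr{B}$. When $\mathscr{B}$ consists of the
projective (resp. flat) modules, these are the {\it Gorenstein
projective} (resp. {\it Ding projective}) modules. A Gorenstein
projective module $G$ is {\it strongly Gorenstein projective} if there
exists an exact sequence $0\to G\to P\to G\to 0$ with $P$ projective.

(3) ([EJT, SS]) A module is {\it Gorenstein flat} (resp. a {\it
PGF-module}) if it is a cycle module of an exact complex $T$ of flat
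(resp. projective) modules such that $I\otimes_RT$ is exact for all
injective right modules $I$. The class of PGF-modules is denoted by
$\PGF$.

\vspace{0.2cm}

We will use the following results of \v{S}aroch and
\v{S}\v{t}ov\'{\i}\v{c}ek.

\vspace{0.2cm}

{\bf Lemma 2.2.} ([SS, Theorems 4.4 and 4.11]) {\it Over any ring,

(1) every PGF-module is Gorenstein projective;

(2) a module $M$ is Gorenstein flat if and only if there exists an
exact sequence $0\to M\to F\to G\to 0$ with $F$ flat and $G\in\PGF$.}

\vspace{0.2cm}

By (1), we have $\PGF=\GP_{\mathscr{B}}$, where $\mathscr{B}$ consists
of the projective modules and the character modules of the injective
right modules.

\vspace{0.2cm}

{\bf Definition 2.3.} A class $\mathscr{G}$ of modules is called a
{\it Gorenstein class} if it satisfies the following conditions.

(G1) $\mathscr{G}$ is closed under filtrations.

(G2) A module $M$ lies in $\mathscr{G}$ if and only if there exists an
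exact sequence $0\to M\to P\to G\to 0$ with $P$ projective and
$G\in\mathscr{G}$.

\vspace{0.2cm}

We need two sources of Gorenstein classes. For Gorenstein projective
modules the first one goes back to [EIJ]; we include the short proof.

\vspace{0.2cm}

{\bf Lemma 2.4.} {\it If $\mathscr{B}$ contains the projective
modules, then $\GP_{\mathscr{B}}$ is a Gorenstein class.}

\vspace{0.2cm}

{\it Proof.} Let $\mathscr{E}$ be the class of modules $M$ with
$\Ext^i_R(M,\mathscr{B})=0$ for all $i\geq 1$. Splicing with a
projective resolution shows that $M\in\GP_{\mathscr{B}}$ if and only
if there exist exact sequences $0\to M^n\to P^n\to M^{n+1}\to 0$ for
$n\geq 0$ with $M^0=M$, all $P^n$ projective and all
$M^n\in\mathscr{E}$. Since $\mathscr{E}$ is closed under syzygies,
this gives (G2).

Let $(M_\alpha)_{\alpha\leq\sigma}$ be a
$\GP_{\mathscr{B}}$-filtration of $M$. Eklof's lemma, applied to the
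modules in $\mathscr{B}$ and their cosyzygies, gives
$M\in\mathscr{E}$. So it suffices to embed $M$ into a projective
module in such a way that the cokernel again has a
$\GP_{\mathscr{B}}$-filtration.

Choose exact sequences
$0\to M_{\alpha+1}/M_\alpha\to Q_\alpha\to G_\alpha\to 0$ with
$Q_\alpha$ projective and $G_\alpha\in\GP_{\mathscr{B}}$, and put
$P_\alpha=\bigoplus_{\beta<\alpha}Q_\beta$. We construct compatible
monomorphisms $M_\alpha\to P_\alpha$, taking unions at limit ordinals.
As $\Ext^1_R(M_{\alpha+1}/M_\alpha,P_\alpha)=0$, the map
$M_\alpha\to P_\alpha$ extends to $M_{\alpha+1}$. Together with
$M_{\alpha+1}\to Q_\alpha$, this gives a map
$M_{\alpha+1}\to P_{\alpha+1}$. By the snake lemma it is monic, and
there exists an exact sequence
$$0\to P_\alpha/M_\alpha\to P_{\alpha+1}/M_{\alpha+1}\to G_\alpha\to 0.$$
Thus $M\to P_\sigma$ is the required embedding. \hfill$\square$

\vspace{0.2cm}

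Let $(\mathscr{L},\mathscr{R})$ be the cotorsion pair generated by a
single module $G$. By the theorem of Eklof and Trlifaj ([ET], [GT,
Section 3.2]), every module embeds into a module in $\mathscr{R}$ with
cokernel in $\mathscr{L}$, and $\mathscr{L}$ consists of the direct
summands of modules having a $\{G,R\}$-filtration.

\vspace{0.2cm}

{\bf Lemma 2.5.} {\it If $G$ is strongly Gorenstein projective, then
$\mathscr{L}={}^{\bot}(G^{\bot})$ is a Gorenstein class, and it is
closed under kernels of epimorphisms.}

\vspace{0.2cm}

{\it Proof.} We have $\Ext^i_R(G,-)\cong\Ext^1_R(G,-)$ for all
$i\geq 1$. So if two terms of a short exact sequence lie in
$\mathscr{R}=G^{\bot}$, then so does the third. In particular,
$\mathscr{R}$ is closed under cosyzygies, and therefore
$\Ext^2_R(\mathscr{L},\mathscr{R})=0$. It follows that $\mathscr{L}$
is closed under kernels of epimorphisms, which gives the ``if'' part
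of (G2). Eklof's lemma gives (G1).

Let $M\in\mathscr{L}$, and take an exact sequence
$0\to M\to B\to M'\to 0$ with $B\in\mathscr{R}$ and
$M'\in\mathscr{L}$. Then $B\in\mathscr{L}$. Let
$0\to K\to P\to B\to 0$ be exact with $P$ projective. Since $P$ and
$B$ lie in $\mathscr{R}$, so does $K$. Hence this sequence splits and
$B$ is projective. \hfill$\square$

\vspace{0.5cm}

\centerline{\large \bf 3. The constructions of direct systems}

\vspace{0.2cm}

The embeddings supplied by (G2) are not functorial, so they cannot
simply be applied to the terms of a direct system. Our first
construction makes them compatible by attaching them one index at a
time. It is modelled on the cofibrant replacement of diagrams in
homotopy theory. For well-ordered systems of Gorenstein flat modules,
a related argument was used by Yang and Liu [YL].

\vspace{0.2cm}

{\bf Proposition 3.1.} {\it Let $\mathscr{X}$, $\mathscr{C}$ and
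$\mathscr{G}$ be classes of modules with $\mathscr{G}$ closed under
filtrations. Assume that for every exact sequence
$0\to X\to Y\to G\to 0$ with $X\in\mathscr{X}$ and $G\in\mathscr{G}$,
there exists an exact sequence
$$0\to Y\to C\to G'\to 0 \eqno{(3.1)}$$
with $C\in\mathscr{C}$ and $G'\in\mathscr{G}$. Then for every
$M\in\dlim\mathscr{X}$ there exists an exact sequence
$$0\to M\to L\to G\to 0$$
with $L\in\dlim\mathscr{C}$ and $G\in\mathscr{G}$.}

\vspace{0.2cm}

{\it Proof.} Let $M$ be the direct limit of a system $(M_i)_{i\in I}$
in $\mathscr{X}$. Choose elements $i_\alpha\in I$ by transfinite
recursion, for as long as possible, so that
$$i_\alpha\not\leq i_\beta\quad\mbox{for all }\beta<\alpha. \eqno{(3.2)}$$
When the process stops, the chosen elements form a cofinal subset of
$I$. So we may assume that $I=\{i_\alpha\mid\alpha<\sigma\}$.

We work in the abelian category of direct systems indexed by $I$. For
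a module $N$ and $i\in I$, let $N^{[i]}$ be the system which has $N$
at all $j\geq i$, with identity maps between these terms, and $0$
elsewhere. The functor $N\mapsto N^{[i]}$ is exact, and
$\dlim N^{[i]}=N$. For any system $Y$, the transition maps define a
morphism $(Y_i)^{[i]}\to Y$ which is the identity at $i$.

We construct a continuous chain of systems
$(Y^\alpha)_{\alpha\leq\sigma}$ with $Y^0=(M_i)_{i\in I}$, such that
$$Y^{\alpha+1}/Y^\alpha\cong G_\alpha^{[i_\alpha]}\mbox{ with }G_\alpha\in\mathscr{G},
\quad\mbox{and}\quad Y^{\alpha+1}_{i_\alpha}\in\mathscr{C}. \eqno{(3.3)}$$
At limit ordinals we take unions. Suppose that $Y^\alpha$ has been
constructed, and put $i=i_\alpha$. The modules $Y^\beta_i/M_i$ for
$\beta\leq\alpha$ form a $\mathscr{G}$-filtration of $Y^\alpha_i/M_i$,
so this module lies in $\mathscr{G}$. By assumption, there exists an
exact sequence $0\to Y^\alpha_i\to C_\alpha\to G_\alpha\to 0$ with
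$C_\alpha\in\mathscr{C}$ and $G_\alpha\in\mathscr{G}$. Define
$Y^{\alpha+1}$ by the push-out diagram
$$\xymatrix{0\ar[r] & (Y^\alpha_i)^{[i]}\ar[r]\ar[d] & C_\alpha^{[i]}\ar[r]\ar[d]
& G_\alpha^{[i]}\ar[r]\ar@{=}[d] & 0\\
0\ar[r] & Y^\alpha\ar[r] & Y^{\alpha+1}\ar[r] & G_\alpha^{[i]}\ar[r] & 0.}$$
The left vertical morphism is the identity at $i$. Hence
$Y^{\alpha+1}_i\cong C_\alpha$, and (3.3) holds.

If $\gamma>\alpha$, then $G_\gamma^{[i_\gamma]}$ vanishes at
$i_\alpha$ by (3.2). So the term at $i_\alpha$ is not changed by the
later steps, and all terms of $Y^\sigma$ lie in $\mathscr{C}$. Put
$L_\alpha=\dlim Y^\alpha$. Direct limits are exact and commute with
unions of chains. Therefore $(L_\alpha)_{\alpha\leq\sigma}$ is a
continuous chain with $L_0=M$, $L_\sigma\in\dlim\mathscr{C}$ and
$L_{\alpha+1}/L_\alpha\cong G_\alpha$. It follows that
$L_\sigma/M\in\mathscr{G}$. \hfill$\square$

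\vspace{0.2cm}

The second construction goes in the opposite direction. Suppose that
$0\to M\to F\to G\to 0$ is exact with $F$ flat. If $F$ is written as a
direct limit of finitely generated free modules, then their maps to
$G$ need not be surjective, and we have no control over the kernels.
We modify Lazard's construction [L] so as to prescribe the images.

\vspace{0.2cm}

{\bf Proposition 3.2.} {\it Let
$0\to M\to F\buildrel{\pi}\over\longrightarrow G\to 0$ be an exact
sequence, and let $\mathcal{F}$ be a family of flat submodules of $F$
which is directed by inclusion and has union $F$. Then $M$ is a direct
limit of modules $M_t$, each of which occurs in an exact sequence
$$0\to M_t\to P_t\to\pi(E)\to 0 \eqno{(3.4)}$$
with $E\in\mathcal{F}$ and $P_t$ free of rank at most
$\max\{|E|,\aleph_0\}$.}

\vspace{0.2cm}

{\it Proof.} Let $P$ be the free module with basis
$F\times\mathbb{N}$, and define an epimorphism $q:P\to F$ by
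$q(x,n)=x$. For a subset $D$ of the basis, let $P_D$ be its span.
Consider the triples $(E,D,N)$ such that

(a) $E\in\mathcal{F}$;

(b) $E\times\{0\}\subseteq D\subseteq E\times\mathbb{N}$, and
$D\setminus(E\times\{0\})$ is finite;

(c) $N$ is a finitely generated submodule of $P_D\cap\Ker q$.

\noindent Ordered by componentwise inclusion, these triples form a
directed set. The union of the $P_D$ is $P$, and the union of the $N$
is $\Ker q$. So the direct limit of the modules $P_D/N$ is $F$.

We claim that the triples with $P_D/N$ free are cofinal. Given
$(E,D,N)$, choose a finite subset $D_0\subseteq D$ with
$N\subseteq P_{D_0}$. Since $P_{D_0}/N$ is finitely presented and $E$
is flat, the induced map $P_{D_0}/N\to E$ factors through a free
module $R^m$. Thus there exist maps $u:P_{D_0}\to R^m$ and
$v:R^m\to E$ with $u(N)=0$ and $vu=q|_{P_{D_0}}$. By (b), we can
choose distinct elements $b_1,\dots,b_m$ of
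$(E\times\mathbb{N})\setminus D$ such that $q(b_j)$ is the image under
$v$ of the $j$-th basis vector. Put $D_1=\{b_1,\dots,b_m\}$ and
identify $R^m$ with $P_{D_1}$, so that $v$ becomes the restriction of
$q$. Now set
$$D'=D\cup D_1\quad\mbox{and}\quad N'=\{y-u(y)\mid y\in P_{D_0}\}.$$
Then $N'$ is finitely generated, $N\subseteq N'\subseteq\Ker q$, and
$P_{D'}=N'\oplus P_{D'\setminus D_0}$. So $(E,D',N')$ is a triple
above $(E,D,N)$ with $P_{D'}/N'$ free, which proves the claim.

For a triple $t=(E,D,N)$ in this cofinal subset, put $P_t=P_D/N$. The
map $P_t\to\pi(E)$ induced by $\pi q$ is surjective, because
$E\times\{0\}\subseteq D$. Let $M_t$ be its kernel. The resulting
sequences (3.4) form a direct system, and the direct limit of the maps
$P_t\to\pi(E)$ is $\pi$. Hence $\dlim M_t\cong M$. \hfill$\square$

\vspace{0.2cm}

We can now prove Theorem 1.2.

\vspace{0.2cm}

{\bf Theorem 3.3.} {\it Let $\mathscr{G}$ be a Gorenstein class. Then
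$M\in\dlim\mathscr{G}$ if and only if there exists an exact sequence
$0\to M\to F\to G\to 0$ with $F$ flat and $G\in\mathscr{G}$.}

\vspace{0.2cm}

{\it Proof.} Take $\mathscr{X}=\mathscr{G}$ in Proposition 3.1, and
let $\mathscr{C}$ be the class of projective modules. The sequence
(3.1) exists by (G1) and (G2). Since direct limits of projective
modules are flat, we get the ``only if'' part.

For the converse, apply Proposition 3.2 with $\mathcal{F}=\{F\}$. All
$M_t$ lie in $\mathscr{G}$ by (3.4) and (G2). \hfill$\square$

\vspace{0.2cm}

Under an orthogonality condition, taking direct limits a second time
produces nothing new.

\vspace{0.2cm}

{\bf Corollary 3.4.} {\it Let $\mathscr{G}$ be a Gorenstein class such
that $\mathscr{G}^{\bot}$ contains the flat modules, for example the
class of Ding projective modules. Then $\dlim\mathscr{G}$ is closed
under direct limits.}

\vspace{0.2cm}

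{\it Proof.} Let $0\to X\to Y\to G\to 0$ be exact with
$X\in\dlim\mathscr{G}$ and $G\in\mathscr{G}$. By Theorem 3.3 and (G2),
there exist monomorphisms $X\to F$ and $G\to P$ with $F$ flat, $P$
projective and both cokernels in $\mathscr{G}$. The first one extends
to $Y$, because $\Ext^1_R(G,F)=0$. We obtain a monomorphism
$Y\to F\oplus P$, whose cokernel lies in $\mathscr{G}$ by the snake
lemma and (G1). So Proposition 3.1 applies with
$\mathscr{X}=\dlim\mathscr{G}$ and $\mathscr{C}$ the class of flat
modules. Now use Theorem 3.3 again. \hfill$\square$

\vspace{0.5cm}

\centerline{\large \bf 4. The theorems of Govorov--Lazard and Bass}

\vspace{0.2cm}

We begin with Theorem 1.3. Put $\nu=\max\{|R|,\aleph_0\}$. For each
isomorphism class of PGF-modules of cardinality at most $\nu$, choose
a complex of projective modules as in Definition 2.1(3) having a
member of that class as a cycle module. Let $U$ be the direct sum of
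all cycle modules of all chosen complexes. Then $U\in\PGF$, and there
exists an exact sequence $0\to U\to P\to U\to 0$ in which $P$ is the
direct sum of all terms of these complexes. So $U$ is strongly
Gorenstein projective. Every PGF-module of cardinality at most $\nu$
is isomorphic to a direct summand of $U$.

\vspace{0.2cm}

{\bf Theorem 4.1.} {\it The following statements are equivalent for
any module $M$.

(1) $M$ is Gorenstein flat.

(2) $M\in\dlim\PGF$.

(3) $M$ is a direct limit of PGF-modules of cardinality at most $\nu$.

(4) $M$ is a direct limit of copies of $U$.}

\vspace{0.2cm}

{\it Proof.} By Lemma 2.4, $\PGF$ is a Gorenstein class. So
$(1)\Leftrightarrow(2)$ follows from Theorem 3.3 and Lemma 2.2(2).
The implication $(4)\Rightarrow(2)$ is clear.

$(1)\Rightarrow(3)$ Take an exact sequence
$0\to M\to F\buildrel{\pi}\over\longrightarrow G\to 0$ with $F$ flat
and $G=\Im(T_0\to T_{-1})$, where $T$ is a complex of projective
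modules as in Definition 2.1(3). There exists a free module $Q$ such
that all $T_n\oplus Q$ are free. We add to $T$ all shifts of the
complex $Q\buildrel{1}\over\longrightarrow Q$, and we add $Q$ to both
$F$ and $G$. Thus we may assume that all $T_n$ are free, and we fix a
basis of each. We regard $T=\bigoplus_nT_n$ as a module over the ring
of dual numbers $R[\varepsilon]$, with $\varepsilon$ acting as the
differential.

Call a pair $(E,T')$ {\it good} if

(a) $E$ is a pure submodule of $F$, $T'$ is a pure
$R[\varepsilon]$-submodule of $T$, and both have cardinality at most
$\nu$;

(b) $T'$ is spanned over $R$ by a set of basis elements;

(c) $\pi(E)=\varepsilon T'_0$.

\noindent Every subset of $F$ of cardinality at most $\nu$ is
contained in the first member of a good pair. Indeed, over a ring of
cardinality at most $\nu$, any subset of cardinality at most $\nu$ of
a module lies in a pure submodule of cardinality at most $\nu$. So any
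two such subsets of $F$ and $T$ can be enlarged to satisfy (a). By
adding supports, or images and preimages, they can also be enlarged to
satisfy (b), or (c), without exceeding $\nu$. Each of the three
conditions is preserved by unions of countable chains, so it suffices
to perform the three enlargements in turn $\omega$ times.
Consequently, the first members of the good pairs form a directed
family $\mathcal{F}$ of flat submodules with union $F$.

Let $(E,T')$ be good, and let $N$ be a right $R$-module. The functor
which sends an $R[\varepsilon]$-module $A$ to the homology of
$N\otimes_RA$ with respect to $\varepsilon$ commutes with direct
limits. A pure monomorphism is a direct limit of split monomorphisms.
So the homology of $N\otimes_RT'$ embeds into that of $N\otimes_RT$.
Taking $N=R$, and then $N$ injective, we see that the complex of free
modules $T'$ satisfies the conditions of Definition 2.1(3). Hence
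$\pi(E)\in\PGF$ by (c).

Now apply Proposition 3.2 to $\mathcal{F}$. The modules $M_t$ have
cardinality at most $\nu$, and they lie in $\PGF$ by (G2).

$(3)\Rightarrow(4)$ Let $M$ be the direct limit of a system
$(M_i,f_{ji})_{i\in I}$ of PGF-modules of cardinality at most $\nu$.
After replacing $I$ by $I\times\mathbb{N}$, we may assume that $I$ has
no maximal element. Choose maps $\iota_i:M_i\to U$ and
$\rho_i:U\to M_i$ with $\rho_i\iota_i=1$. The maps
$\iota_jf_{ji}\rho_i$ for $i<j$ define a direct system with all terms
equal to $U$, and the $\rho_i$ define an epimorphism from this system
onto $(M_i)_{i\in I}$. The transition map from $i$ to any $j>i$
annihilates $\Ker\rho_i$. So the two systems have the same direct
limit. \hfill$\square$

\vspace{0.2cm}

The next result is Theorem 1.4.

\vspace{0.2cm}

{\bf Theorem 4.2.} {\it The following statements are equivalent.

(1) $R$ is left perfect.

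(2) Every Gorenstein class is closed under direct limits.

(3) The Gorenstein projective modules are closed under direct limits.

(4) Every Gorenstein flat module is Gorenstein projective.

(5) Every flat module is Gorenstein projective.}

\vspace{0.2cm}

{\it Proof.} $(1)\Rightarrow(2)$ Let $\mathscr{G}$ be a Gorenstein
class and $M\in\dlim\mathscr{G}$. The flat module $F$ given by Theorem
3.3 is projective, so $M\in\mathscr{G}$ by (G2).

$(2)\Rightarrow(3)$ follows from Lemma 2.4, and $(3)\Rightarrow(4)$
follows from Theorem 4.1 and Lemma 2.2(1). The implication
$(4)\Rightarrow(5)$ is clear.

$(5)\Rightarrow(1)$ Let $F$ be the direct limit of a sequence of maps
$R\to R\to R\to\cdots$. Then $F$ is flat, and there exists an exact
sequence
$$0\to R^{(\mathbb{N})}\to R^{(\mathbb{N})}\to F\to 0. \eqno{(4.1)}$$
It splits, since $F$ is Gorenstein projective. By the proof of [B,
Theorem P], a ring over which all such modules $F$ are projective is
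left perfect. \hfill$\square$

\vspace{0.2cm}

{\bf Corollary 4.3.} {\it Every module has a Gorenstein projective
cover if and only if $R$ is left perfect and every module has a
Gorenstein projective precover.}

\vspace{0.2cm}

{\it Proof.} A precovering class which is closed under direct limits
is covering ([EJ2, Corollary 5.2.7]). So the ``if'' part follows from
Theorem 4.2.

Conversely, the epimorphism in (4.1) is a Gorenstein projective
precover, because its kernel is projective. A Gorenstein projective
cover of $F$ is a direct summand of this precover, so it is a
projective cover. A flat module with a projective cover is projective.
Thus $R$ is left perfect, as above. \hfill$\square$

\vspace{0.2cm}

If there is a proper class of strongly compact cardinals, then
Gorenstein projective precovers exist over every ring ([CS]). Under
that hypothesis, Corollary 4.3 says that all modules have Gorenstein
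projective covers exactly when the ring is left perfect.

We now pass to Gorenstein categories. An object $C$ of a Grothendieck
category $\mathscr{A}$ is {\it finitely presented} if
$\Hom_{\mathscr{A}}(C,-)$ commutes with direct limits. We write
$\Add C$ for the subcategory of direct summands of direct sums of
copies of $C$. The following theorem does not require $C$ to be
self-orthogonal.

\vspace{0.2cm}

{\bf Theorem 4.4.} {\it Let $C$ be a finitely presented object of a
Grothendieck category $\mathscr{A}$, and put
$S=\End_{\mathscr{A}}(C)^{op}$.

(1) An object $M$ lies in $\dlim\mathcal{G}(\Add C)$ if and only if
there exists a $\Hom_{\mathscr{A}}(C,-)$-exact exact sequence
$0\to M\to L\to G\to 0$ with $L\in\dlim\Add C$ and
$G\in\mathcal{G}(\Add C)$.

(2) $\mathcal{G}(\Add C)$ is closed under direct limits if and only if
$S$ is left perfect.}

\vspace{0.2cm}

{\it Proof.} The functor $\Phi=\Hom_{\mathscr{A}}(C,-)$ from
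$\mathscr{A}$ to the left $S$-modules has a left adjoint
$\Psi=C\otimes_S-$. Both functors commute with direct limits, and they
restrict to inverse equivalences between $\Add C$ and the projective
$S$-modules. Let $J$ be an injective cogenerator of $\mathscr{A}$, and
let $\mathscr{B}$ consist of $\Phi J$ and the projective $S$-modules.
For a complex $T$ of projective $S$-modules and a projective
$S$-module $Q$, we have $\Phi\Psi T\cong T$ and
$$\Hom_{\mathscr{A}}(\Psi T,J)\cong\Hom_S(T,\Phi J),\qquad
\Hom_{\mathscr{A}}(\Psi T,\Psi Q)\cong\Hom_S(T,Q).$$
So $\Psi T$ is a complete $\Add C$-resolution if and only if $T$ is
exact and $\Hom_S(T,B)$ is exact for all $B\in\mathscr{B}$. Since
$\Phi$ preserves kernels and $\Psi$ preserves cokernels, they restrict
to inverse equivalences between $\mathcal{G}(\Add C)$ and
$\GP_{\mathscr{B}}$. The unit and the counit remain invertible on
direct limits. Thus $\Phi$ and $\Psi$ also identify
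$\dlim\mathcal{G}(\Add C)$ with $\dlim\GP_{\mathscr{B}}$, and
$\dlim\Add C$ with the flat $S$-modules.

(1) As $\Ext^1_S(\GP_{\mathscr{B}},\Phi J)=0$, the functor $\Psi$
preserves the exactness of any short exact sequence whose last term
lies in $\GP_{\mathscr{B}}$. If $M\in\dlim\mathcal{G}(\Add C)$, we
obtain the desired sequence by applying $\Psi$ to the sequence that
Theorem 3.3 provides for $\Phi M$. Conversely, given a sequence as in
(1), the sequence $0\to\Phi M\to\Phi L\to\Phi G\to 0$ is exact. So
$\Phi M\in\dlim\GP_{\mathscr{B}}$ by Theorem 3.3. Applying $\Psi$ and
comparing with the given sequence, we get $\Psi\Phi M\cong M$. Hence
$M\in\dlim\mathcal{G}(\Add C)$.

(2) By the above, $\mathcal{G}(\Add C)$ is closed under direct limits
if and only if $\GP_{\mathscr{B}}$ is. This holds when $S$ is left
perfect, by Theorem 4.2. Conversely, if it holds, then every flat
$S$-module lies in $\GP_{\mathscr{B}}$ and so is Gorenstein
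projective. Then $S$ is left perfect, again by Theorem 4.2.
\hfill$\square$

\vspace{0.5cm}

\centerline{\large \bf 5. Cardinality and purity}

\vspace{0.2cm}

In this section we prove Theorem 1.5. The first example shows that
Theorem 4.1(3) is best possible for every value of $\nu$.

\vspace{0.2cm}

{\bf Theorem 5.1.} {\it For every infinite cardinal $\kappa$ there
exists a semiprimary ring $R$ of cardinality $\kappa$ such that

(1) every Gorenstein projective module generated by fewer than
$\kappa$ elements is projective;

(2) there exists a nonflat PGF-module $M$.

Consequently, the Gorenstein flat module $M$ is not a direct limit of
Gorenstein projective modules generated by fewer than $\kappa$
elements.}

\vspace{0.2cm}

{\it Proof.} Let $k$ be an algebraically closed field of cardinality
$\kappa$, and let $\Lambda=k[x,y]/(x^2,y^2)$. This is a local
self-injective algebra with socle $kxy$. Put
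$$Z=\{x\}\cup\{y-ax\mid a\in k\},\qquad
N=\bigoplus_{z\in Z}\Lambda/(z),\qquad
R=\begin{pmatrix}k&N\\0&\Lambda\end{pmatrix}.$$
The annihilator of $z\in Z$ in $\Lambda$ is generated by $z'$, where
$x'=x$ and $(y-ax)'=y+ax$; note that $z\mapsto z'$ permutes $Z$. The
ring $R$ is semiprimary of cardinality $\kappa$. Let $e\in R$ be the
diagonal idempotent corresponding to $\Lambda$. Then
$eR=eRe=\Lambda$ and $(1-e)Re=N$, and $R(1-e)=k$ is a simple
projective module.

(1) Let $T$ be an exact complex of projective modules such that
$\Hom_R(T,P)$ is exact for all projective $P$. Assume that
$G=\Coker(T_1\to T_0)$ is generated by fewer than $\kappa$ elements.
Each $T_n$ is a direct sum of copies of $Re$ and $R(1-e)$. So there
exists an exact sequence of complexes
$$0\to Re\otimes_\Lambda eT\to T\to\overline{T}\to 0, \eqno{(5.1)}$$
where the terms of $\overline{T}$ are direct sums of copies of
$R(1-e)$. Since $eR(1-e)=0$, we have
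$\Hom_R(T,R(1-e))\cong\Hom_k(\overline{T},k)$. Hence $\overline{T}$ is
exact, and so are $Re\otimes_\Lambda eT$ and $N\otimes_\Lambda eT$.

Put $X=eG\cong G/(1-e)G$. This $\Lambda$-module is generated by fewer
than $\kappa$ elements, so $\dim_kX<\kappa$. As $eT$ is an exact
complex of free $\Lambda$-modules, we have $\Tor_1^\Lambda(N,X)=0$. By
(5.1), $Re\otimes_\Lambda X$ is a submodule of $G$, and the quotient
is a direct sum of copies of $R(1-e)$. So it suffices to prove that
$X$ is free.

Free $\Lambda$-modules are injective, so $X$ is the direct sum of a
free module and a module $X_0$ with $xyX_0=0$. Let $W$ be the socle of
$X_0$. For $z\in Z$ we have
$$z'X_0\subseteq W\subseteq\Ker(z:X_0\to X_0).$$
The outer terms are equal, because
$\Tor_1^\Lambda(\Lambda/(z),X_0)=0$. Thus every $z\in Z$ induces a
bijection $X_0/W\to W$. Let $\tau=x^{-1}y$ be the resulting
endomorphism of $X_0/W$. Then $\tau-a$ is bijective for all $a\in k$,
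so $X_0/W$ is a vector space over the rational function field $k(t)$,
with $t$ acting as $\tau$. Since $\dim_kk(t)=\kappa$, we get
$X_0/W=0$. Hence $W=0$ and $X_0=0$.

(2) Put $K=k(t)$. Let $T'$ be the complex whose terms are all equal to
$K\otimes_k\Lambda$ and whose differentials are alternately $y-tx$ and
$y+tx$. It is an exact complex of free $\Lambda$-modules. The complex
$\Lambda/(y-ax)\otimes_\Lambda T'$ has terms $K[x]/(x^2)$ and
differentials $(a\mp t)x$, and the complex
$\Lambda/(x)\otimes_\Lambda T'$ has terms $K[y]/(y^2)$ and
differentials $y$. So $N\otimes_\Lambda T'$ is exact, and therefore
$T=Re\otimes_\Lambda T'$ is an exact complex of projective
$R$-modules.

Let $I$ be an injective right $R$-module. The functor
$\Hom_\Lambda(-,Ie)\cong\Hom_R(-\otimes_\Lambda eR,I)$ is exact. So
$Ie$ is injective, and hence free, over $\Lambda$. It follows that
$I\otimes_RT\cong Ie\otimes_\Lambda T'$ is exact. Thus
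$M=\Coker(T_1\to T_0)$ is a PGF-module. The $\Lambda$-module $eM$ is
nonzero and annihilated by $xy$, so $M$ is not projective. As $R$ is
perfect, $M$ is not flat.

The last assertion follows, since a direct limit of projective modules
is flat. \hfill$\square$

\vspace{0.2cm}

The second example is built on an uncountable module with only scalar
endomorphisms. Large modules of this kind were studied by Ringel [R],
and they appear in [KS] as a source of unusual localizing
subcategories. For our purpose an elementary one suffices.

From now on let $k=\mathbb{F}_2$. We make $X=k^{\mathbb{N}}$ a module
over the free algebra $k\langle s,p\rangle$ by setting
$$s(v_0,v_1,\dots)=(v_1,v_2,\dots)\quad\mbox{and}\quad
p(v_0,v_1,\dots)=v_0e_0,$$
where $e_0=(1,0,0,\dots)$. Thus $ps^nv=v_ne_0$ for all $v\in X$. Let
$\mathscr{W}$ be the class of $k\langle s,p\rangle$-modules having an
$\{X\}$-filtration. Every nonzero module in $\mathscr{W}$ is
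uncountable.

\vspace{0.2cm}

{\bf Lemma 5.2.} {\it $\mathscr{W}$ is closed under kernels,
cokernels, extensions, direct summands and direct limits.}

\vspace{0.2cm}

{\it Proof.} Let $(Y_\alpha)_{\alpha\leq\sigma}$ be an
$\{X\}$-filtration of a module $Y$. A nonzero element $y\in Y$ has a
nonzero image in some $Y_{\alpha+1}/Y_\alpha\cong X$, so $ps^ny\neq 0$
for some $n$. For a homomorphism $f:X\to Y$ we have
$ps^nf(v)=v_nf(e_0)$. Therefore
$$f(e_0)=0\quad\mbox{implies}\quad f=0. \eqno{(5.2)}$$
If $Y=X$, then $f(e_0)=pf(e_0)\in ke_0$. So $\End(X)=k$ by (5.2).

Now let $f:X\to Y$ be nonzero, and choose $\alpha$ with
$f(e_0)\in Y_{\alpha+1}\setminus Y_\alpha$. Applying (5.2) to
$Y/Y_{\alpha+1}$ gives $f(X)\subseteq Y_{\alpha+1}$. The induced map
$X\to Y_{\alpha+1}/Y_\alpha$ is nonzero, so it is an isomorphism. Thus
$f$ is monic and $Y_{\alpha+1}=Y_\alpha\oplus f(X)$. In particular,
the image of the given filtration in $Y/f(X)$ is again an
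$\{X\}$-filtration.

Let $g:V\to Y$ be a homomorphism, where $V$ has an $\{X\}$-filtration
$(V_\beta)_{\beta\leq\tau}$. We show by induction on $\beta$ that the
images of the $Y_\alpha$ form an $\{X\}$-filtration of $Y/g(V_\beta)$.
For the step from $\beta$ to $\beta+1$, consider the induced map
$$g_\beta:V_{\beta+1}/V_\beta\to Y/g(V_\beta).$$
Either it is zero, or the preceding paragraph applies to it. If
$\beta$ is a limit ordinal, then the $\alpha$-th factor at stage
$\beta$ is the direct limit of the $\alpha$-th factors at the earlier
stages. Each of these is $X$ or $0$, and the transition maps are
surjective. As $\End(X)=k$, the limit is again $X$ or $0$. This
completes the induction, and so $\Coker g\in\mathscr{W}$.

The chain $(V_\beta\cap\Ker g)_{\beta\leq\tau}$ has the factors
$\Ker g_\beta$. Each $g_\beta$ is zero or monic, so
$\Ker g\in\mathscr{W}$. Clearly $\mathscr{W}$ is closed under
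extensions and direct sums. Finally, a direct summand is the kernel of
an endomorphism, and a direct limit is the cokernel of a map between
direct sums. \hfill$\square$

\vspace{0.2cm}

Let $H$ be the path algebra over $k$ of the quiver with two vertices
and three parallel arrows. It is hereditary of dimension $5$. We
identify a $k\langle s,p\rangle$-module $Y$ with the representation
having $Y$ at both vertices and the maps $1,s,p$ on the arrows. In
this way we obtain, up to isomorphism, the full subcategory of
representations whose first arrow is bijective. That subcategory is
closed under kernels, cokernels, extensions and direct limits. So
Lemma 5.2 remains true when $\mathscr{W}$ is regarded as a class of
$H$-modules.

\vspace{0.2cm}

{\bf Theorem 5.3.} {\it Let $R=H\otimes_kk[\varepsilon]/(\varepsilon^2)$.
There exists a strongly Gorenstein projective $R$-module $G$ such that
$\mathscr{L}={}^{\bot}(G^{\bot})$ is closed under direct limits, but
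is closed neither under pure submodules nor under pure epimorphic
images. In particular, the cotorsion pair $(\mathscr{L},G^{\bot})$ is
not cogenerated by pure-injective modules, and $\dlim\mathscr{L}$ is
not the $\Tor_1$-orthogonal of any class of right modules.}

\vspace{0.2cm}

{\it Proof.} For an $R$-module $A$, let $h(A)$ be the $H$-module
$\Ker(\varepsilon:A\to A)/\varepsilon A$. The functor $h$ commutes
with direct limits, and $h(R)=0$. An exact sequence
$0\to A'\to A\to A''\to 0$ induces an exact sequence
$$h(A'')\to h(A')\to h(A)\to h(A'')\to h(A'). \eqno{(5.3)}$$

Take a projective resolution
$0\to Q_1\buildrel{d}\over\longrightarrow Q_0\to X\to 0$ over $H$. Put
$G=Q_1\oplus Q_0$ with $\varepsilon(q_1,q_0)=(0,dq_1)$. Then
$h(G)\cong X$. Since $k$ has characteristic $2$, the map
$g\mapsto\varepsilon\otimes g+1\otimes\varepsilon g$ and the
multiplication map give an exact sequence of $R$-modules
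$$0\to G\to R\otimes_HG\to G\to 0,$$
whose middle term is projective. For any set $I$ we have
$R^{(I)}\cong\Hom_H(R,H^{(I)})$, and so
$\Ext^i_R(G,R^{(I)})\cong\Ext^i_H(G,H^{(I)})=0$ for $i\geq 1$. Thus
$G$ is strongly Gorenstein projective. By Lemma 2.5, $\mathscr{L}$ is
a Gorenstein class. The ring $R$ is finite, so $\mathscr{L}$ is closed
under direct limits by Theorem 4.2.

Using (5.3), Lemma 5.2 and transfinite induction, we get
$h(A)\in\mathscr{W}$ whenever $A$ has a $\{G,R\}$-filtration. Passing
to direct summands, we get $h(A)\in\mathscr{W}$ for all
$A\in\mathscr{L}$. So for these modules $h(A)$ is either zero or
uncountable.

Choose $z\in G\setminus\varepsilon G$ with $\varepsilon z=0$, and a
countable pure submodule $A$ of $G$ containing $z$. Then $h(A)$ is
countable and nonzero, so $A\notin\mathscr{L}$. Since
$G\in\mathscr{L}$ and $\mathscr{L}$ is closed under kernels of
epimorphisms, we also have $G/A\notin\mathscr{L}$.

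If $E$ is pure-injective, then $\Hom_R(G,E)\to\Hom_R(A,E)$ is
surjective, and hence $\Ext^1_R(G/A,E)$ embeds into $\Ext^1_R(G,E)$.
So $\mathscr{L}$ is not of the form ${}^{\bot}\mathscr{E}$ for a class
$\mathscr{E}$ of pure-injective modules. The $\Tor_1$-orthogonal of a
class of right modules is of this form, with $\mathscr{E}$ the class
of their character modules. As $\dlim\mathscr{L}=\mathscr{L}$, the
last assertion follows. \hfill$\square$

\vspace{0.5cm}

\end{document}
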